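\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}

\begin{document}

\title[The second gap in Chern's problem]
{A short proof of the second gap theorem in Chern's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the second gap theorem of Ding and Xin. If the
squared length $S$ of the second fundamental form of a compact minimal
hypersurface in $S^{n+1}$ satisfies $n\le S\le n+\frac{n}{17}$, then
$S\equiv n$ and the hypersurface is a Clifford minimal hypersurface. One
argument covers every $n\ge2$. The constant slightly improves the earlier
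values $\frac n{23}$, $\frac n{22}$ and $\frac n{18}$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected manifold without boundary, of
dimension $n\ge2$, minimally immersed in the unit sphere $S^{n+1}$. We write
$B$ for its second fundamental form and $S=|B|^2$. The scalar curvature of
$M$ is then $n(n-1)-S$. An equator has $S\equiv0$, and the Clifford minimal
hypersurfaces
$$S^k\Big(\sqrt{\tfrac kn}\Big)\times S^{n-k}\Big(\sqrt{\tfrac{n-k}n}\Big),
\qquad 1\le k\le n-1,$$
have $S\equiv n$.

By the work of Simons \cite{si}, the condition $S\le n$ forces $S\equiv0$ or
$S\equiv n$. Chern--do Carmo--Kobayashi \cite{cdk} and Lawson \cite{l} proved
that $S\equiv n$ only if the image of $M$ is a Clifford minimal hypersurface.
Chern's problem concerns the gaps beyond $n$. For constant $S$, a second gap
was found by Peng--Terng \cite{pt1}. It has been widened several times, for
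instance to $\frac n3$ by Yang--Cheng \cite{yc}, to $\frac{3n}7$ by Suh--Yang
\cite{sy}, and recently to $\frac{3n}5$ by Li--Xu--Xu--Zhao \cite{lxxz}.

When $S$ may vary, one asks for $\de(n)>0$ such that $n\le S\le n+\de(n)$
implies $S\equiv n$. Such a constant was obtained for $n\le5$ by Peng--Terng
\cite{pt2} (see also Cheng--Ishikawa \cite{ci}), for $n=6,7$ by Wei--Xu
\cite{wx}, and for $n\le8$ by Zhang \cite{z}. Ding--Xin \cite{dx} settled all
dimensions, with $\de(n)=\frac n{23}$ for $n\ge6$. Refining their method,
Xu--Xu \cite{xx} reached $\frac n{22}$ and Lei--Xu--Xu \cite{lxx} reached
$\frac n{18}$. For embedded $M$, Cui--Wang \cite{cw} and Li--Zhao \cite{lz}
have removed the hypothesis $S\ge n$, with constants that are implicit or
much smaller.

The central idea of Ding--Xin is to bound the Peng--Terng invariant
$\sA-2\sB$ with the help of a curvature quantity $\sF$ that is controlled by
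$|\n^2B|^2$ (see Section 2 for the notation). Their bound involves
$\sF^{1/3}|\n B|^2$. To get good constants in it takes a long case analysis
in \cite{dx}, and large discriminants and resultants in \cite{lxx}. The cube
root also produces the integral $\int_M|\n B|^3$, which needs its own chain
of estimates with several free parameters. Both papers rely on earlier
theorems in low dimensions.

We keep the idea of using $\sF$, and we start from the same classical
formulas. The rest is replaced by two short steps. First, convexity reduces
the estimate of $\sA-2\sB$ to the two extreme principal curvatures, and gives
a bound that is linear in $\rho=\sqrt{\sF/(2S)}$. Second, we integrate the
Bochner formula for $|\n B|^2$ against a decreasing linear function of $S$.
This weight creates a term $|\n B|^4$ of the favorable sign, and the error
$\rho|\n B|^2$ is absorbed by completing one square. The result contains
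Theorems 1.1 and 1.2 of \cite{dx} (numbered as in the preprint) and the main
theorem of \cite{lxx}.

\begin{thm}\label{main}
Let $M$ be a compact minimal hypersurface in $S^{n+1}$, $n\ge2$. If
$$n\le S\le n+\frac n{17}$$
everywhere, then $S\equiv n$, and the image of $M$ is a Clifford minimal
hypersurface.
\end{thm}

\section{Preliminaries}

Let $h_{ij}$, $h_{ijk}$ and $h_{ijkl}$ be the components of $B$, $\n B$ and
$\n^2B$ with respect to a local orthonormal frame and a local unit normal.
The Codazzi equations make $h_{ijk}$ and $h_{ijkl}$ symmetric in $i,j,k$. At
a given point we arrange that $h_{ij}=\la_i\de_{ij}$ with
$\la_1\ge\dots\ge\la_n$, so that $\sum\la_i=0$ and $\sum\la_i^2=S$. Put
$$f_m=\sum_i\la_i^m,\qquad
\sA=\sum_{i,j,k}\la_i^2h_{ijk}^2,\qquad
\sB=\sum_{i,j,k}\la_i\la_jh_{ijk}^2 .$$
None of the integrands below depends on the choice of frame or normal.

We quote three identities, valid on every compact minimal hypersurface in
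$S^{n+1}$. The first is Simons' formula \cite{si},
\begin{equation}\label{simons}
\tfrac12\Delta S=|\n B|^2-S(S-n).
\end{equation}
The other two are due to Peng--Terng \cite{pt2}:
\begin{gather}
\tfrac12\Delta|\n B|^2=|\n^2B|^2+(2n+3-S)|\n B|^2-3(\sA-2\sB)
-\tfrac32|\n S|^2,\label{bochner}\\
\int_M(\sA-2\sB)=\int_M\Big(Sf_4-f_3^2-S^2-\tfrac14|\n S|^2\Big).
\label{integral}
\end{gather}

As in \cite{dx}, let
\begin{equation}\label{F}
\sF=\sum_{i,j}(\la_i-\la_j)^2(1+\la_i\la_j)^2=2(Sf_4-f_3^2-2S^2+nS),
\end{equation}
where the second equality follows by expanding and using $\sum\la_i=0$. The
Ricci identity and the Gauss equation give
$h_{iijj}-h_{jjii}=(\la_i-\la_j)(1+\la_i\la_j)$. Since
$h_{iijj}=h_{ijij}=h_{jiij}$, we obtain the well-known bound
(cf.\ \cite{pt2,ci})
\begin{equation}\label{hess}
|\n^2B|^2\ge3\sum_{i\ne j}h_{iijj}^2
\ge\tfrac34\sum_{i\ne j}(h_{iijj}-h_{jjii})^2=\tfrac34\sF .
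\end{equation}

\section{An estimate of $\sA-2\sB$}

At a point where $S>0$, set
$$p_i=\la_i^2-\frac{f_3}{S}\la_i-1,\qquad
\rho=\Big(\sum_ip_i^2\Big)^{1/2}.$$
These numbers vanish on the Clifford minimal hypersurfaces. Close variants
are standard in the case of constant $S$ (see \cite{lxxz}, for example), and
another appears in \cite{cw}. Expanding gives $\rho^2=f_4-f_3^2/S-2S+n$, that
is,
\begin{equation}\label{rho}
\sF=2S\rho^2 .
\end{equation}

\begin{lem}\label{lem}
At every point where $S>0$,
$$3(\sA-2\sB)\le\Big(\frac{11}9S+3+3\rho\Big)|\n B|^2 .$$
\end{lem}

\begin{proof}
We have $\la_1>0>\la_n$, and hence
$$-(\la_1-\la_n)(1+\la_1\la_n)=\la_1p_n-\la_np_1\le(\la_1-\la_n)\rho .$$
Thus $-\la_1\la_n\le1+\rho$.

By the symmetry of $h_{ijk}$,
$$3(\sA-2\sB)=\sum_{i,j,k}\phi(\la_i,\la_j,\la_k)\,h_{ijk}^2,$$
where $\phi(x,y,z)=x^2+y^2+z^2-2xy-2yz-2zx$. The function $\phi$ is symmetric
and is convex in each variable separately, so its maximum on the cube
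$[\la_n,\la_1]^3$ is attained at a vertex. The value at a vertex is either
$\phi(x,x,x)=-3x^2<0$ or $\phi(x,y,y)=x^2-4xy$, where
$\{x,y\}=\{\la_1,\la_n\}$. The form $2x^2+9xy+11y^2$ is positive definite
because $81<88$. Therefore
\begin{align*}
x^2-4xy&=\tfrac{11}9(x^2+y^2)-3xy-\tfrac19(2x^2+9xy+11y^2)\\
&\le\tfrac{11}9S+3(1+\rho).\qedhere
\end{align*}
\end{proof}

\section{Proof of the theorem}

Write
$$\de=\frac n{17},\qquad t=S-n,\qquad E=|\n B|^2,\qquad Q=\sA-2\sB-E .$$
Then $0\le t\le\de$ and $S=17\de+t$. Simons' formula reads
$\frac12\Delta S=E-St$. It gives $\int_ME=\int_MSt$ and
\begin{equation}\label{grad}
\frac12\int_M|\n S|^2=\frac12\int_M(\de-t)\Delta S\le\int_M(\de-t)E .
\end{equation}
From \eqref{bochner}, \eqref{hess} and \eqref{rho} we have
\begin{equation}\label{one}
\tfrac12\Delta E\ge\tfrac32S\rho^2+(n-t)E-3Q-\tfrac32|\n S|^2 .
\end{equation}
By \eqref{F} and \eqref{rho}, $Sf_4-f_3^2-S^2=S\rho^2+St$. So
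\eqref{integral} becomes
\begin{equation}\label{two}
\int_M\Big(Q-S\rho^2+\tfrac14|\n S|^2\Big)=0 .
\end{equation}

We integrate \eqref{one} against the positive weight $w=23\de-3t$. By Green's
identity and Simons' formula, the left side gives
$$\frac12\int_Mw\,\Delta E=\frac12\int_ME\,\Delta w=-3\int_ME(E-St).$$
Move this to the right side and add $24\de$ times \eqref{two}. Since
$w(n-t)-3St=391\de^2-125\de t$, the outcome is
\begin{equation}\label{sum}
\begin{aligned}
0\ge\int_M\Big[&3E^2+\tfrac32(7\de-3t)S\rho^2+(391\de^2-125\de t)E\\
&-9(5\de-t)Q-\tfrac32(19\de-3t)|\n S|^2\Big].
\end{aligned}
\end{equation}
The last two terms are estimated by Lemma \ref{lem} and by \eqref{grad},
respectively:
\begin{gather*}
9(5\de-t)Q\le(5\de-t)\big(\tfrac{11}3S+9\rho\big)E,\\
\int_M\tfrac32(19\de-3t)|\n S|^2\le\frac{57\de}2\int_M|\n S|^2
\le\int_M57\de(\de-t)E .
\end{gather*}
Inserting these bounds into \eqref{sum} and completing the square in
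$3E^2-9(5\de-t)\rho E$, we get
\begin{equation}\label{final}
0\ge\int_M\Big[3\big(E-\tfrac32(5\de-t)\rho\big)^2+a\rho^2+bE\Big],
\end{equation}
where
\begin{align*}
a&=\tfrac32(7\de-3t)(17\de+t)-\tfrac{27}4(5\de-t)^2\\
&=\tfrac34(\de-t)(13\de+15t),\\[4pt]
b&=391\de^2-125\de t-57\de(\de-t)-\tfrac{11}3(5\de-t)(17\de+t)\\
&=2\de^2+\tfrac13(\de-t)(61\de-11t).
\end{align*}
As $0\le t\le\de$, we have $a\ge0$ and $b\ge2\de^2$. Hence \eqref{final}
forces $E\equiv0$. Then $\int_MSt=\int_ME=0$, so $t\equiv0$, which means that
$S\equiv n$. By \cite{cdk,l}, the image of $M$ is a Clifford minimal
hypersurface. \qed

\end{document}
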